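# Short proofs of the 2k+1 threshold for linkage in tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Yan proved that every $(2k+1)$-connected semicomplete digraph with minimum out-degree at least $10^7k^4$ is $k$-linked, and later lowered the bound to $7k^2+36k$. They also showed that $2k+1$ cannot be replaced by $2k$, disproving a conjecture of Pokrovskiy. We give short proofs of both results, using only Menger's theorem. The first proof needs minimum out-degree only $4k^2+30k$. The second gives $n$-vertex counterexamples with minimum semidegree at least $\lfloor n/6\rfloor$, for every $k\ge2$.

## 1. Introduction

Digraphs are finite and have no loops or parallel arcs. Paths are directed, and *disjoint* means vertex-disjoint. A digraph is *semicomplete* if any two vertices are joined by at least one arc, and a *tournament* if they are joined by exactly one. It is *$k$-connected* if it has more than $k$ vertices and remains strongly connected after the deletion of fewer than $k$ vertices. It is *$k$-linked* if for all distinct vertices $x_1,\dots,x_k,y_1,\dots,y_k$ there are $k$ disjoint paths, the $i$th running from $x_i$ to $y_i$. We write $\delta^+$ for the minimum out-degree, and $\delta^0$ for the minimum of all in- and out-degrees.

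### Previous results

Pokrovskiy [4] proved that $452k$-connected tournaments are $k$-linked. He conjectured that connectivity $2k$ suffices when $\delta^0$ is large in terms of $k$. Girão, Popielarz and Snyder [2] proved that $(2k+1)$-connected tournaments with $\delta^+\ge Ck^{31}$ are $k$-linked. Zhou and Yan [6] then proved two theorems.

* **(A)** Every $(2k+1)$-connected semicomplete digraph with $\delta^+\ge10^7k^4$ is $k$-linked.
* **(B)** There are $2k$-connected tournaments of arbitrarily large order $n$, with $\delta^0\ge\lfloor (n-2k)/(2k+2)\rfloor$, that are not $k$-linked.

Zhou, Bang-Jensen and Yan [5] showed that $3k$-connected semicomplete digraphs with $\delta^+\ge22k$ are $k$-linked. Building on that method, Zhou and Yan [7] lowered the bound in (A) to $7k^2+36k$, and showed that a quadratic bound is necessary. To our knowledge, [7] contains the best bound and the simplest previous proof of (A), and [6] contains the only previous proof of (B).

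### What is new

We give simpler proofs of both theorems, each in a stronger form.

**Theorem 1.** *For every $k\ge1$, every $(2k+1)$-connected semicomplete digraph with $\delta^+\ge4k^2+30k$ is $k$-linked.*

**Theorem 2.** *For all $k\ge2$ and $n\ge12k+6$, there is a $2k$-connected tournament on $n$ vertices with $\delta^0\ge\lfloor n/6\rfloor$ that is not $k$-linked.*

The condition $k\ge2$ is necessary, and is implicit in (B), because strongly connected digraphs are 1-linked.

The difficulty in (A) is to reserve an out-neighbour for each $x_i$ while keeping $k$ disjoint paths into $\{y_1,\dots,y_k\}$. Up to $k$ vertices must be reserved, but there is only one unit of connectivity to spare. The earlier proofs find $k+1$ paths and then reroute them repeatedly. In [2, 6] this uses subdivisions of complete digraphs and a structure theorem for the out-neighbourhoods of the $x_i$. In [7] it uses an iterative path-adjustment procedure guided by nearly out-dominating vertices.

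We replace this step by one counting lemma about separators, Lemma 3. It is applied by an induction that keeps track only of the sizes of some vertex sets, so there is no path system to maintain. The idea of exploiting a $(k+1)$st path comes from [2]. The use of a vertex of extreme degree goes back to Landau [3] and is also central in [5, 7].

The rest of the proof, in Section 3, follows the scheme of [5]: a set of $3k$ starting vertices, two kinds of terminals, a smallest path system, and connecting paths of length at most three. Here a single comparison of in-degrees replaces the construction of nearly in-dominating sets.

For Theorem 2 we keep an idea from [6]: the out-neighbours of one terminal, and the in-neighbours of its partner, are placed on long paths without shortcuts. Our construction has just two long paths, whatever the value of $k$. The linkage then fails at a cut consisting of two arcs.

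### Tools

We use Menger's theorem in the following form (see [1]). For vertex sets $U,Z$ in a digraph, the maximum number of disjoint paths from $U$ to $Z$ equals the minimum size of a vertex set meeting all paths from $U$ to $Z$.

By counting arcs, a semicomplete digraph on $m\ge1$ vertices has a vertex of out-degree at least $(m-1)/2$, and likewise for in-degree. We write $Y+w$ for $Y\cup\{w\}$.

## 2. Reserving vertices

In this section $G$ is a semicomplete digraph, and $U,Y$ are disjoint vertex sets with $|Y|=k$. A set $Z$ is *routable* if there are $|Z|$ disjoint paths from $U$ to $Z$. A vertex $w\notin U\cup Y$ is *spare* if $Y+w$ is routable. Note that if $w$ is spare in $G$, then $Y$ is routable in $G-w$.

**Lemma 3.** *Every nonempty set $W$ of spare vertices contains a vertex $v$ such that all but at most $4k+3$ vertices of $W$ are spare in $G-v$.*

(The vertex $v$ counts as one of the exceptions.)

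*Proof.* **Step 1: a separator through each $v\in W$.** Let $L_v$ be the set of vertices of $W\setminus\{v\}$ that are not spare in $G-v$. Add to $G-v$ a new vertex $w^*$, with an arc from each vertex of $L_v$ to $w^*$. In this digraph $Y+w^*$ is not routable. By Menger's theorem, some set $C$ of at most $k$ vertices meets all paths from $U$ to $Y+w^*$. Since $Y$ is routable in $G-v$, the set $C$ has $k$ vertices in $G-v$, so $w^*\notin C$. Hence $C_v=C+v$ is a set of $k+1$ vertices that meets every path in $G$ from $U$ to $Y\cup L_v$.

Let $A_v$ be the set of vertices reachable from $U$ by a path in $G$ avoiding $C_v$. Then $A_v$ is disjoint from $Y\cup L_v\cup C_v$, and every arc leaving $A_v$ ends in $C_v$. In particular, every vertex of $W\cap A_v$ is spare in $G-v$. It remains to find $v$ with $|W\setminus A_v|\le4k+3$.

**Step 2: together, the sets $A_v$ almost cover $W$.** Let
$$H=W\setminus\bigcup_{v\in W}A_v .$$
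We claim that $|H|\le k+1$. Assuming $H\ne\emptyset$, fix $h\in H$ and $k+1$ disjoint paths from $U$ to $Y+h$.

Let $v\in H$. Each of these paths ends outside $A_v$, and so meets $C_v$. As $|C_v|=k+1$, the vertex $v$ lies on one of the paths and is the only vertex of $C_v$ on it. All earlier vertices of that path are therefore in $A_v$, and so are not in $H$. Thus every $v\in H$ is the first vertex of $H$ on one of the $k+1$ paths. This proves the claim.

**Step 3: one set $A_v$ almost covers $W$.** Let $W'=W\setminus H$. If $W'$ is empty, any $v\in W$ will do. Otherwise let $z$ have maximum out-degree in $G[W']$, and choose $v\in W$ with $z\in A_v$. The out-neighbours of $z$ lie in $(A_v\cup C_v)\setminus\{z\}$. So every out-degree in $G[W']$ is at most $|W'\cap A_v|+k$.

Let $B=W'\setminus(A_v\cup C_v)$. There is no arc from $A_v$ to $B$, so each vertex of $B$ sends an arc to every vertex of $W'\cap A_v$. It therefore has at most $k$ out-neighbours in $B$. This gives $|B|\le2k+1$, and
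$$|W\setminus A_v|\le|H|+|C_v|+|B|\le4k+3.\qquad\square$$

**Corollary 4.** *Let $m\ge1$, and let $W_1,\dots,W_m$ be sets of spare vertices, each of size greater than $(4k+3)(m-1)$. Then there are distinct vertices $v_i\in W_i$ such that $Y$ is routable in $G-\{v_1,\dots,v_m\}$.*

*Proof.* If $m=1$, take any $v_1\in W_1$. Otherwise apply Lemma 3 to $W_1\cup\dots\cup W_m$, and relabel so that the resulting vertex is $v_m\in W_m$. Each of $W_1,\dots,W_{m-1}$ contains more than $(4k+3)(m-2)$ vertices that are spare in $G-v_m$. Apply induction to these subsets in $G-v_m$. $\square$

## 3. Proof of Theorem 1

Let $D$ be the digraph, and let $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$ be the terminals. Among the vertices outside $X\cup Y$, let $U$ consist of $3k$ with the largest in-degrees in $D$, breaking ties arbitrarily. Let $W$ be the set of vertices outside $X\cup Y\cup U$ that have at least $2k$ out-neighbours in $U$. Put
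$$I=\{\,i:|N^+(x_i)\cap W|\ge4k^2\,\}.$$
We build each path from a final, an initial and a middle segment.

**Final segments.** The digraph $G=D-X$ is $(k+1)$-connected and $|U|\ge k+1$. By Menger's theorem, $Y$ is routable in $G$, and every vertex of $W$ is spare in $G$. Since $4k^2>(4k+3)(k-1)$, Corollary 4 gives distinct vertices $v_i\in N^+(x_i)\cap W$, for $i\in I$, such that $Y$ is routable in $G-S$, where $S=\{v_i:i\in I\}$. (If $I$ is empty, so is $S$.)

Choose disjoint paths $Q_1,\dots,Q_k$ from $U$ to $Y$ in $G-S$ with as few vertices in total as possible. Label them so that $Q_i$ runs from $u_i\in U$ to $y_i$. Let $F=U\setminus\{u_1,\dots,u_k\}$, so that $|F|=2k$. By minimality, $F$ is disjoint from every $Q_j$. Minimality also gives the following.

> $(\ast)$ Suppose that a path in $G-S$ starts in $F$, has at most three vertices, and avoids the first three vertices of every $Q_j$. Then it avoids every $Q_j$.

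Indeed, otherwise follow the path until it first meets some $Q_j$, and continue along $Q_j$. This gives a shorter replacement for $Q_j$.

**Initial segments.** Each $v_i$ has at least $2k$ out-neighbours in $U$, and so at least $k$ in $F$. For $i\in I$, choose distinct vertices $t_i\in F\cap N^+(v_i)$, and let $R_i$ be the path $x_iv_it_i$. For $i\notin I$, let $t_i=x_i$, and let $R_i$ be this single vertex. The paths $R_1,\dots,R_k,Q_1,\dots,Q_k$ are disjoint.

Let $N$ be the set of vertices with an in-neighbour in $F$. Then:

> $(\ast\ast)$ Each $t_i$ has at least $30k$ out-neighbours in $N\cup X\cup Y\cup U$.

For $i\in I$ this holds because $t_i\in F$. For $i\notin I$, the vertex $t_i=x_i$ has at least $30k$ out-neighbours outside $W$. Any of these that is not in $X\cup Y\cup U$ has fewer than $2k=|F|$ out-neighbours in $U$, and so has an in-neighbour in $F$.

**Middle segments.** For $i=1,\dots,k$ in turn, we join $t_i$ to $u_i$ by a path with at most two inner vertices. These vertices must avoid all the $R_j$, all the $Q_j$, and the earlier middle segments.

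Let $Z$ consist of $X\cup Y\cup U\cup S$, the second and third vertices of each $Q_j$ (where they exist), and the inner vertices of the earlier middle segments. Then
$$|Z|\le6k+2k+2(k-1)<10k.$$
Put
$$A=(N^+(t_i)\cap N)\setminus Z,\qquad M=N^-(u_i)\setminus Z.$$
By $(\ast\ast)$ we have $|A|>20k$, so some $a_0\in A$ has at least $10k$ in-neighbours in $A$.

Suppose that $A$ and $M$ are disjoint and that there is no arc from $A$ to $M$. Then every vertex of $M$ is also an in-neighbour of $a_0$, and
$$d^-(a_0)\ge|M|+10k>|M|+|Z|\ge d^-(u_i).$$
Since $a_0\notin X\cup Y\cup U$, this contradicts the choice of $U$.

Hence there is a path $t_i\,a\,u_i$ or $t_i\,a\,b\,u_i$ with $a\in A$ and $b\in M$. Its inner vertices lie outside $Z$, so they avoid all the $R_j$ and the earlier middle segments. Let $f\in F$ be an in-neighbour of $a$. Applying $(\ast)$ to $fa$ or $fab$ shows that they also avoid all the $Q_j$. Take this path as the $i$th middle segment.

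Concatenating $R_i$, the $i$th middle segment and $Q_i$, for each $i$, gives the required disjoint paths from $x_i$ to $y_i$. $\square$

## 4. Proof of Theorem 2

**Construction.** Let $d=\lfloor n/6\rfloor\ge2k+1$ and $s=n-5d\ge d$. Take disjoint sets
$$A,\qquad P=\{p_1,\dots,p_d\},\qquad Q=\{q_1,\dots,q_s\},\qquad B,$$
with $|A|=|B|=2d-1$. On each of $A$ and $B$, place the vertices in a cyclic order and let each send arcs to the next $d-1$. This tournament remains strongly connected after the deletion of at most $d-2$ vertices, because each surviving vertex sends an arc to the next survivor.

Choose distinct vertices $a_1,\dots,a_{2k}\in A$ and $b_1,\dots,b_{2k}\in B$. Between different terms of the list
$$A,\ p_1,\ \dots,\ p_d,\ q_1,\ \dots,\ q_s,\ B,$$
direct all arcs from right to left, except for the arcs of the $2k-2$ paths
$$a_3\,p_1\cdots p_d\,b_3,\qquad a_4\,q_1\cdots q_s\,b_4,\qquad a_ib_i\quad(5\le i\le2k).\tag{1}$$
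Finally add two vertices $x,y$ with
$$N^+(x)=P+b_1,\qquad N^-(y)=Q+a_2.$$
All other arcs at $x$ enter $x$, and all other arcs at $y$ leave $y$. In particular, $yx$ is an arc. This defines a tournament $T$ on $n$ vertices.

**Degrees.** Every vertex of $P\cup Q\cup B$ has at least $2d-2$ out-neighbours in $A$. Every vertex of $A\cup P\cup Q$ has at least $2d-2$ in-neighbours in $B$. A vertex of $A$ has $d-1$ out-neighbours in $A$ and the further out-neighbour $x$. A vertex of $B$ has $d-1$ in-neighbours in $B$ and the further in-neighbour $y$. Finally, all arcs from $A$ to $x$, from $x$ to $P$, from $Q$ to $y$, and from $y$ to $B$ are present. Hence $\delta^0(T)\ge d$.

**Connectivity.** Delete at most $2k-1\le d-2$ vertices. What remains of $A$ is strongly connected, and so is what remains of $B$. The paths (1), together with $a_1xb_1$ and $a_2yb_2$, are $2k$ disjoint paths from $A$ to $B$, so one of them survives. Some arc from $B$ to $A$ also survives. Thus the surviving vertices of $A\cup B$ lie in one strong component.

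Each surviving vertex of $P\cup Q$ retains an in-neighbour in $B$ and an out-neighbour in $A$, so it lies in this component. If $x$ survives, it retains an in-neighbour in $A$ and an out-neighbour in $P$, so it lies in the component too. The same holds for $y$, using $Q$ and $B$. Hence $T$ is $2k$-connected.

**No linkage.** Suppose that the $k$ pairs
$$(x,y),\qquad(a_2,b_1),\qquad(a_{2j-1},a_{2j})\quad(3\le j\le k)$$
are joined by disjoint paths. Let $R$ be the path from $x$ to $y$ with its ends removed, and let $R'$ be the path from $a_2$ to $b_1$. The path $R$ is nonempty and avoids $a_2$ and $b_1$, so it starts in $P$ and ends in $Q$.

Both $R$ and $R'$ run from $A\cup P$ to $Q\cup B$, and both avoid $x$, $y$ and every $a_i$ with $i\ge5$. The only arcs from $A\cup P$ to $Q\cup B$ available to them are $p_db_3$ and $a_4q_1$. So each path uses exactly one of these arcs. Consequently, $R'$ stays in $A\cup P$ before its crossing arc and in $Q\cup B$ after it.

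* If $R'$ uses $p_db_3$, it runs from $A$ to $p_d$ inside $A\cup P$, and so contains all of $P$.
* If $R'$ uses $a_4q_1$, it runs from $q_1$ to $B$ inside $Q\cup B$, and so contains all of $Q$.

In either case $R'$ meets $R$, a contradiction. $\square$
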